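\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}\def\BA{{\mathbb A}}
\def\cO{{\mathcal O}}\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}\def\cI{{\mathcal I}}\def\cD{{\mathcal D}}
\def\cB{{\mathcal B}}\def\cU{{\mathcal U}}
\def\ra{\rightarrow}\def\lra{\longrightarrow}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}

\title[Non-Lefschetz loci of general complete intersections]
{Non-Lefschetz loci of general complete intersections and matrices of constant rank}
\author{Claude}
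\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boij, Migliore, Mir\'o-Roig and Nagel conjectured that the non-Lefschetz locus of a general Artinian complete intersection has the expected codimension, and proved it in at most four variables. We prove the conjecture in any number $n$ of variables when the equations have degree at least $n+2$. When their degrees are equal, or not too far apart, a lower bound of order $\log n$ is enough. In particular, if the socle degree is even and no degree dominates the others, every nonzero linear form is a Lefschetz element. The proof combines derivations in characteristic two with the study of the kernel bundle of a matrix of constant rank on a projective surface.
\end{abstract}

\maketitle

A basic question about a graded Artinian algebra $A$ is whether multiplication by a linear form $\ell$ has maximal rank in every degree. If so, $\ell$ is called a Lefschetz element. Over $\CC$, monomial complete intersections have Lefschetz elements by results of Stanley \cite{St} and Watanabe \cite{Wa}, and therefore so do general complete intersections. In three variables all complete intersections do \cite{HMNW}.

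Much less is known about the set of all Lefschetz elements. Its complement $\cL_A\subset\PP(A_1)$ was introduced in \cite{BMMN} as the {\it non-Lefschetz locus}. Suppose that
$$A=\CC[x_1,\ldots,x_n]/(F_1,\ldots,F_n)$$
is a complete intersection of type $2\le d_1\le\cdots\le d_n$, where $d_i=\deg F_i$. Its socle degree is $e=\sum(d_i-1)$, and we let $h_j=\dim A_j$. When $e$ is odd and $A$ is general, $\cL_A$ is a hypersurface, defined by one determinant. When $e=2m$ is even, Boij, Migliore, Mir\'o-Roig and Nagel \cite[Conjecture 4.3]{BMMN} predict that for $A$ general
\begin{equation}\label{conj}
\codim\cL_A=\min\{h_m-h_{m-1}+1,\;n\},
\end{equation}
the empty set having codimension $n$. They proved this for $n\le 4$. Still in three variables, Marangone obtained analogues for rank two bundles on the plane and for multiplication by conics \cite{Ma1,Ma2}. Specializing to a monomial complete intersection does not give \eqref{conj}, since its non-Lefschetz locus has codimension one \cite{BMMN}.

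\medskip
The conjecture is about a matrix of linear forms. Indeed, $\cL_A$ is the degeneracy locus of the first morphism in the sequence
\begin{equation}\label{steiner}
0\ra A_{m-1}\otimes\cO_{\PP^{n-1}}(-1)\lra A_m\otimes\cO_{\PP^{n-1}}\lra\cE_A\ra 0.
\end{equation}
For most types, \eqref{conj} says that this matrix has constant rank, so that $\cE_A$ is a Steiner bundle in the sense of \cite{DK}. Our main results are the following.

\begin{theorem}\label{main1}
Let $A$ be a general complete intersection of even socle degree in $n\ge 4$ variables. If $d_1\ge n+2$, then \eqref{conj} holds.
\end{theorem}

\begin{theorem}\label{main2}
There is an absolute constant $C$ such that \eqref{conj} also holds when $d_1\ge C\log n$ and $d_n\le\sqrt n\,d_1$. In particular it holds for $n$ general forms of the same degree $d\ge C\log n$.
\end{theorem}

We do not prove the conjecture for the other types. The lower bounds on the degrees are needed to control the growth of certain Hilbert functions.

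\medskip
Restricting $F_1,\ldots,F_n$ to a hyperplane gives $n$ forms in $N=n-1$ variables. Hyperplanes depend on $N$ parameters, so we have to exclude families of codimension at most $N$ on which the Hilbert function of these forms jumps. We do this in two steps.

After some preliminaries, we first show in characteristic two that such a family has codimension exactly $N$, and we find its conormal vectors. The idea of proving Lefschetz properties by differentiating generic coefficients, using that squares behave as constants, is due to Papadakis and Petrotou \cite{PP}. It was developed in \cite{APP}, and applied to generic complete intersections in \cite{AOPP}. In our situation the coefficients satisfy unknown relations, and we use the theorems of Macaulay and Gotzmann to make up for the missing derivations.

Then we return to characteristic zero in order to exclude codimension $N$. Inside the family we find a smooth projective surface on which a multiplication matrix has constant corank one. The normal bundle of this surface is determined by the kernel bundle, and Kodaira vanishing forces the kernel to be constant, which turns out to be impossible.

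\section{Preliminaries}

\subsection{Generalities}
Throughout, $n\ge4$ and $e=2m$. We write
$$N=n-1,\qquad d=d_n,\qquad \sigma=d_1+\cdots+d_n=2m+n,$$
and we denote by $S$ the polynomial ring in $x_1,\ldots,x_N$ over the field under consideration.

If $\ell:A_m\ra A_{m+1}$ is surjective, then $\ell$ is surjective in all higher degrees, and by duality injective in all lower degrees. Since $h_{m+1}=h_{m-1}\le h_m$, we get
\begin{equation}\label{crit}
[\ell]\in\cL_A\iff (A/\ell A)_{m+1}\neq0\iff \ell:A_{m-1}\ra A_m\text{ is not injective}.
\end{equation}
The usual bound for the height of an ideal of maximal minors gives the inequality $\le$ in \eqref{conj}. So only the opposite inequality has to be proved, and it is automatic when $\cL_A$ is empty.

\begin{lemma}\label{points}
Over an algebraically closed field of any characteristic, let $F_1,\ldots,F_N$ be general forms of degrees at least two on $\PP^N$. Then $F_1,\ldots,F_{N-1}$ define an integral non-degenerate curve, and $F_1,\ldots,F_N$ define a reduced set $\Gamma$, any $N+1$ points of which are linearly independent.
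\end{lemma}

\proof
Except for linear independence, this follows from Bertini's theorem. A minimal dependent set of $j\le N+1$ points imposes independent conditions on forms of any degree at least two. Indeed, given one point, the others can be split into two non-empty groups, and neither group has this point in its span. So it is $jN$ conditions for $\Gamma$ to contain such a set, while these sets depend on fewer than $jN$ parameters. \qed

\subsection{Hilbert functions}
Let $H$ be the Hilbert function of $S/P$, for a homogeneous ideal $P$, and let $j\ge1$. We will use two classical theorems, valid over any field \cite[Sections 4.2 and 4.3]{BH}.
\begin{itemize}
\item (Macaulay) $H(j+1)\le H(j)^{\langle j\rangle}$. Here $x\mapsto x^{\langle j\rangle}$ is a strictly increasing function on non-negative integers, which fixes every $x\le j$ and sends $\binom{j+r}{r}$ to $\binom{j+1+r}{r}$.
\item (Gotzmann) If $H(j+1)=H(j)\le j$, then the quotient of $S$ by the ideal generated by $P_j$ has dimension $H(j)$ in every degree at least $j$.
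\end{itemize}
Macaulay's theorem implies, for $a\ge j$ and $c\ge0$, that
\begin{equation}\label{growth}
H(j)\le\binom{j+r}{r}-c\quad\Longrightarrow\quad H(a)\le\binom{a+r}{r}-c.
\end{equation}

Let $\theta$ be a nonzero homogeneous element of a graded Artinian Gorenstein quotient of $S$. Its {\it codegree} $s(\theta)$ is the socle degree minus the degree of $\theta$. If $P$ is its annihilator in $S$, then $S/P$ is Gorenstein of socle degree $s(\theta)$. Its Hilbert function $H_\theta(j)=\dim S_j\theta$ therefore satisfies $H_\theta(j)=H_\theta(s(\theta)-j)$. The next lemma is of a well-known type, see \cite[Chapter 5]{IK}.

\begin{lemma}\label{small}
Suppose that $H_\theta(t)\le c$, where $c<t\le s/2$ and $s=s(\theta)$. Then there is a non-empty finite scheme $Y\subset\PP^{N-1}$ whose saturated ideal $I_Y$ coincides with $P$ in all degrees at most $s-c+1$.
\end{lemma}

\proof
By Macaulay's theorem $H_\theta\le c$ in degrees at least $t$, hence in all degrees by symmetry. So $H_\theta$ is non-increasing from degree $c$ on. By symmetry again it is constant on $[c,s-c]$, with some value $1\le h\le c$. By Gotzmann's theorem $P_c$ defines a scheme $Y$ of length $h$. The Hilbert function of such a scheme equals $h$ in degrees at least $h-1$, so $P$ and $I_Y$ coincide in degrees $c,\ldots,s-c$. They coincide in lower degrees too, since neither quotient has socle there. Finally, in degree $s-c+1$ the ideal $I_Y$ is generated by $P_c$, and $H_\theta(s-c+1)=H_\theta(c-1)=h$. \qed

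\medskip
We will work under one of two numerical hypotheses. Let
$$r=\lceil\log_2(n+1)\rceil,\qquad q=6r,$$
and fix $n_0$ such that $(N/(4q\sqrt n))^6>2n^{5/2}$ for all $n\ge n_0$. The hypotheses are:
\begin{itemize}
\item[(A)] $d_1\ge n+2$;
\item[(B)] $n\ge n_0$, \ $4q\le d_1\le n+1$ \ and \ $d\le\sqrt n\,d_1$.
\end{itemize}
Choose $C$ such that $C\log n\ge 4q$ for all $n\ge4$, and $C\log n\ge n+2$ for $4\le n<n_0$. Then every type in Theorems \ref{main1} and \ref{main2} satisfies (A) or (B).

\begin{lemma}\label{large}
Assume {\rm (B)}. Suppose that $\theta$ is annihilated by forms of degree at most $D$ with no common zero, where $D\ge q$, and that
$$s(\theta)-N(q-1)\ge \frac{ND}{4\sqrt n}.$$
Then $H_\theta(q)>\binom{a+r}{r}$ for every $0\le a\le\sigma$.
\end{lemma}

\proof
We may suppose the field is infinite. Let $\delta$ be the Krull dimension of $S/(P_q)$. Then $P$ contains a regular sequence made of $N-\delta$ forms of degree $q$ and $\delta$ forms of degree $D$. Hence $s(\theta)\le N(q-1)+\delta D$, and $\delta\ge N/(4\sqrt n)$. By Noether normalization,
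$$H_\theta(q)\ge\binom{\delta+q-1}{q}\ge\Big(\frac\delta q\Big)^{6r}>(2n^{5/2})^r\ge(\sigma+1)^r\ge\binom{a+r}{r}.\qed$$

\subsection{The case of a dominant degree}
When $d\ge m$ the conjecture is elementary. We give the argument for completeness.

\begin{prop}\label{dominant}
For $A$ general, \eqref{conj} holds if $d\ge m$. The codimension is $1$ for $d\ge m+2$, it is $2$ for $d=m+1$, and it is $N$ for $d=m$.
\end{prop}

\proof
Let $R$ be the coordinate ring of the set $\Gamma$ in Lemma \ref{points}. Its Artinian reduction has socle degree $b=2m+1-d$. By the Cayley--Bacharach theorem \cite{EGH}, evaluation identifies $R_j$ with $\CC^\Gamma$ for $j\ge b$, and $R_{b-1}$ with a hyperplane $\sum c_pG(p)=0$, where all $c_p\ne0$.

If $d\ge m+2$, then $A_{m-1}\simeq A_m\simeq\CC^\Gamma$, and $\cL_A$ consists of the hyperplanes meeting $\Gamma$. If $d=m+1$, then $m=b$ and $h_m-h_{m-1}=1$. In this case $\cL_A$ consists of the hyperplanes through two points of $\Gamma$.

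If $d=m$, then $m=b-1$, so $\dim R_m-\dim R_{m-1}=N$ and $h_m-h_{m-1}=N-1$. We claim that every $\ell\ne0$ is injective on $R_{m-1}$. If $\ell G=0$, then $G$ is supported on the points of $\Gamma$ where $\ell$ vanishes, which are linearly independent. Since $\sum c_pG(p)y(p)=0$ for all linear forms $y$, we get $G=0$. Therefore $[\ell]\in\cL_A$ exactly when $F_n\in\ell R_{m-1}$. These are $N$ conditions on $F_n$, so $\cL_A$ is finite for $F_n$ general. \qed

\medskip
From now on we suppose that $d\le m-1$, and that (A) or (B) holds. Our goal is to show that $\cL_A$ is empty.

\section{Almost complete intersections in characteristic two}

Let $\BA$ be the affine space, over $\ZZ$, of tuples $f=(f_1,\ldots,f_n)$ with $f_i\in S_{d_i}$. In view of \eqref{crit}, we are interested in the closed subset
$$\Sigma=\{f\in\BA,\;\;(S/(f))_{m+1}\ne0\}.$$

\medskip\noindent{\it Definition.} A tuple $f$ is {\it admissible} if the following conditions hold in $\PP^{N-1}$, over an algebraic closure:
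\begin{enumerate}
\item $f_1,\ldots,f_n$ have no common zero;
\item $f_1,\ldots,f_{N-1}$ have finitely many common zeros;
\item the scheme $Z$ defined by $f_1,\ldots,f_N$ is a reduced set of linearly independent points, possibly empty.
\end{enumerate}

\smallskip
Admissibility is an open condition on $\BA$. By Lemma \ref{points}, the restriction of a general complete intersection to any hyperplane is admissible.

In this section $k=\overline{\FF}_2$. We consider an irreducible subvariety $W\subset\Sigma_k$ of codimension $c$ in $\BA_k$, with function field $K$ and generic point $f$. The ring $S$ has coefficients in $K$. We suppose that
\begin{equation}\label{hyp}
f\text{ is admissible},\qquad c\le N+2,\qquad\text{and }\;c\le N\text{ if }Z\ne\emptyset.
\end{equation}

\subsection{Squares}
We write the ideal $(f)$ as $(g_1,\ldots,g_N,\varphi)$, where $g_1,\ldots,g_N$ is a regular sequence. If $Z=\emptyset$, we take $g_i=f_i$ and $\varphi=f_n$. Otherwise we take $g_i=f_i$ for $i<N$, $g_N=f_n+wf_N$ with $w$ general, and $\varphi=f_N$. Let
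$$B=S/(g_1,\ldots,g_N),\qquad B'=S/(g_1^2,\ldots,g_N^2).$$
Let $U$ be the kernel of $\varphi$ on the component of $B$ of codegree $m+1$. It is dual to $(S/(f))_{m+1}$, hence nonzero.

Since the characteristic is two, any $u\in B$ has a well-defined square in $B'$. Moreover $S$ is free over $K[x_1^2,\ldots,x_N^2]$, with the square-free monomials as a basis, and the $g_i^2$ belong to this subring. It follows that if $u_1,\ldots,u_j$ are linearly independent in $B$, then the $Nj$ elements $x_lu_a^2$ are linearly independent in $B'$. This remains true after extending scalars.

Fix a basis $(u_a)$ of $U$, and let $V\subset B'$ be spanned by the $x_lu_a^2$. So
$$\dim V=N\dim U.$$
If $B$ has socle degree $b$, then $B'$ has socle degree $2b+N$, so that $V$ lies in codegree $2(m+1)+N-1=\sigma$. We claim that
\begin{equation}\label{kill}
f_i^2\,V=0\quad(1\le i\le n),\qquad f_1\cdots f_n\,V=0.
\end{equation}
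Indeed, if $u\in U$ then $f_iu\in(g_1,\ldots,g_N)$, and squaring gives the first relations. They imply that $f_1\cdots f_nu^2=g_1\cdots g_N(\varphi u)u$, which belongs to $(g_1^2,\ldots,g_N^2)$.

\subsection{Derivations}
A $k$-derivation $\partial$ of $K$ acts on $S$ through the coefficients. It preserves the ideal $(g_1^2,\ldots,g_N^2)$, so it acts on $B'$, and it kills the basis $x_lu_a^2$ of $V$. Since $k$ is perfect, the tuples $\partial f$ form a subspace
$$T\subset S_{d_1}\oplus\cdots\oplus S_{d_n}$$
of codimension $c$, which is the tangent space to $W$ at its generic point.

Let $\pi=f_1\cdots f_N$, and denote our basis of $V$ by $v_1,v_2,\ldots$ Differentiating the relation $f_n\pi v_a=0$, we get
\begin{equation}\label{conormal}
(\partial f_n)\,\pi v_a+f_n\,(\partial\pi)\,v_a=0
\end{equation}
in the socle of $B'$. The left hand side is a linear form in $\partial f$. By Gorenstein duality, if $\pi v_1,\ldots,\pi v_\rho$ are independent, then \eqref{conormal} provides $\rho$ equations of $T$ whose restrictions to the last summand $S_{d_n}$ are independent. In this case the image of $T$ in $S_{d_1}\oplus\cdots\oplus S_{d_N}$ has codimension at most $c-\rho$.

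We want to prove that $\pi$ is injective on $V$. Suppose it is not, and let $\rho$ be maximal such that $\pi v_1,\ldots,\pi v_\rho$ are independent. Then there is an element
$$\Lambda=v_{\rho+1}+\lambda_1v_1+\cdots+\lambda_\rho v_\rho\neq0\qquad\text{such that}\qquad\pi\Lambda=0.$$
Let $\cD$ be the space of derivations killing $\lambda_1,\ldots,\lambda_\rho$. Its codimension is at most $\rho$, so that
\begin{equation}\label{loss}
\cD\Lambda=0,\quad\text{and the image of $\cD$ in }\bigoplus_{i\le N}S_{d_i}\text{ has codimension at most }c.
\end{equation}

For $M\subset\{1,\ldots,N\}$, let $f_M=\prod_{j\in M}f_j$.

\begin{lemma}\label{derive}
Let $g$ be a form such that $\theta=g^2f_M\Lambda$ is nonzero. If $f_i\theta=0$ for some $i\le N$ not in $M$, then $H_\theta(d_i)\le c$.
\end{lemma}

\proof
Consider the $\partial\in\cD$ such that $\partial f_j=0$ for all $j\le N$, $j\ne i$. Applying them to the relation $f_i\theta=0$ gives $(\partial f_i)\theta=0$. By \eqref{loss}, these $\partial f_i$ form a subspace of $S_{d_i}$ of codimension at most $c$. \qed

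\medskip
We now derive a contradiction under each of our two hypotheses.

\subsection{Large degrees}
Assume (A), so that $d_1\ge N+3>c$. Let
$$G=\{1\}\quad\text{if }Z=\emptyset,\qquad G=(I_Z)_2\quad\text{otherwise}.$$
In the second case we need two elementary facts.

\begin{lemma}\label{coordinate}
Suppose that $Z\ne\emptyset$. Then
\begin{enumerate}
\item $G$ and $f_n$ generate all forms of degree $m+1$;
\item $S_{d_N-1}G$ is contained in the ideal generated by $f_1,\ldots,f_N$ and the products $g'g''$, for $g',g''\in G$.
\end{enumerate}
\end{lemma}

\proof
After extending scalars and changing coordinates, $Z$ consists of the first $z$ coordinate points. Then $G$ is spanned by the quadratic monomials other than $x_1^2,\ldots,x_z^2$. The first claim follows, since $f_n$ does not vanish at any point of $Z$ and $m+1>d$.

For the second claim, let $J$ be generated by the products $g'g''$. A monomial of degree $d_N+1$ that vanishes doubly on $Z$ has a divisor of degree four in which $x_1,\ldots,x_z$ have exponents at most two. So it belongs to $J$. Therefore a form in $(I_Z)_{d_N+1}$ is determined modulo $J$ by its differentials at the points of $Z$. Since $Z$ is reduced, we obtain all possible differentials from linear combinations of the forms $x_a^{d_N+1-d_j}f_j$, with $a\le z$ and $j\le N$. \qed

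\medskip\noindent{\it First step: $g^2\Lambda\ne0$ for some $g\in G$.}
This is clear if $Z=\emptyset$. Otherwise, write $\Lambda=\sum x_lw_l^2$ over $\overline K$, where the $w_l\in U\otimes\overline K$ are not all zero. If $g^2\Lambda=0$, then $gw_l=0$ in $B\otimes\overline K$ for every $l$. If this holds for all $g\in G$, Lemma \ref{coordinate}(1) gives $S_{m+1}w_l=0$. This is impossible for a nonzero element of codegree $m+1$.

\medskip\noindent{\it Second step: $g^2f_1\cdots f_{N-1}\Lambda=0$ for all $g\in G$.}
We may suppose that $\theta=f_1\cdots f_{N-1}\Lambda$ is nonzero. It has codegree $d_N+d_n$, and it is killed by $f_1,\ldots,f_N$. By Lemma \ref{derive}, $H_\theta(d_N)\le c$. So Lemma \ref{small} applies, and $f_1,\ldots,f_N$ belong to the ideal of the resulting scheme $Y$. This means that $Y$ is a subscheme of $Z$. Hence $Z\ne\emptyset$, and $G$ annihilates $\theta$.

\medskip\noindent{\it Third step: the contradiction.}
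Choose $M\subset\{1,\ldots,N-1\}$ maximal such that
$$\theta_g=g^2f_M\Lambda$$
is nonzero for some $g\in G$. By the first two steps $M$ exists, and it omits some $i\le N-1$. By maximality, $f_i\theta_g=0$ for all $g\in G$.

Consider any nonzero $\theta_g$. We have $H_{\theta_g}(d_i)\le c$ by Lemma \ref{derive}, and its codegree satisfies
$$s\ge d_i+d_N+d_n-2\deg g\ge 2d_i.$$
Lemma \ref{small} provides a non-empty scheme $Y_g$. By \eqref{hyp} we have $c+2\deg g\le N+4\le d_i+1$, so that $s-c+1\ge2d_N$. Thus the ideal of $Y_g$ coincides with the annihilator of $\theta_g$ up to degree $2d_N$. In particular it contains $f_1^2,\ldots,f_N^2$. If $Z=\emptyset$, this is already a contradiction.

Suppose $Z\ne\emptyset$. Any $g'\in G$ is locally on $\PP^{N-1}$ a combination of $f_1,\ldots,f_N$. So its square is locally a combination of their squares, and vanishes on $Y_g$. We deduce that $(g')^2\theta_g=0$ for all $g,g'\in G$. Squaring the inclusion in Lemma \ref{coordinate}(2) and using \eqref{kill}, we get
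$$w^2\theta_g=0\qquad\text{for all }w\in S_{d_N-1}.$$
But then all these $w^2$ vanish on $Y_g$, which is absurd.

\subsection{Logarithmic degrees}
Assume (B). In this case we get rid of the factors of $\pi$ one at a time. For $t=N,N-1,\ldots,0$, we construct a nonzero homogeneous multiple $\Lambda_t$ of $\Lambda$, and a space $\cD_t$ of derivations killing $\Lambda_t$, such that
$$f_1\cdots f_t\Lambda_t=0,\qquad s(\Lambda_t)\ge\sigma-(N-t)q,\qquad c_t\le\binom{a_t+r}{r}.$$
Here $c_t$ is the codimension of the image of $\cD_t$ in $S_{d_1}\oplus\cdots\oplus S_{d_t}$, and
$$a_t=s(\Lambda_t)-d_1-\cdots-d_t\ge d.$$
For $t=0$ the first condition reads $\Lambda_0=0$, the desired contradiction.

We start with $\Lambda_N=\Lambda$ and $\cD_N=\cD$. This is allowed by \eqref{loss}, since $a_N=d\ge r$ and $c\le n+1\le2^r\le\binom{d+r}{r}$.

Given $\Lambda_t$ and $\cD_t$, write $c_t=c'+c''$. Here $c'$ is the codimension of the image of $\cD_t$ in the sum of the first $t-1$ summands, and $c''$ is the codimension in $S_{d_t}$ of
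$$\{\partial f_t,\;\;\partial\in\cD_t,\;\partial f_1=\cdots=\partial f_{t-1}=0\}.$$
Let $\theta=f_1\cdots f_{t-1}\Lambda_t$. If $\theta=0$, we simply take $\Lambda_{t-1}=\Lambda_t$ and $\cD_{t-1}=\cD_t$.

Otherwise $\theta$ has codegree $a_t+d_t$. Differentiating $f_t\theta=0$ as in Lemma \ref{derive}, we get
$$H_\theta(a_t)=H_\theta(d_t)\le c''\le\binom{a_t+r}{r}-c'.$$
Let $a=a_t+d_t-q$. By \eqref{growth},
\begin{equation}\label{cost}
h:=H_\theta(q)=H_\theta(a)\le\binom{a+r}{r}-c'.
\end{equation}
On the other hand, $\Lambda_t$ is killed by $f_1^2,\ldots,f_n^2$, and
$$s(\Lambda_t)-N(q-1)\ge N(d_1-2q)\ge Nd_1/2.$$
So Lemma \ref{large} applies with $D=2d$, and gives $H_{\Lambda_t}(q)>h$.

Choose monomials $\mu_1,\ldots,\mu_h$ such that the $\mu_j\theta$ form a basis of $S_q\theta$. The annihilator of $\theta$ in degree $q$ is spanned by forms
$$w=\mu+\alpha_1\mu_1+\cdots+\alpha_h\mu_h,$$
where $\mu$ is a monomial. At least one of them does not kill $\Lambda_t$. For such a form we let $\Lambda_{t-1}=w\Lambda_t$, and we define $\cD_{t-1}\subset\cD_t$ by the $h$ conditions $\partial\alpha_j=0$. Then $a_{t-1}=a$ and $c_{t-1}\le c'+h$, so \eqref{cost} completes the induction.

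\subsection{Conclusion}
Under either hypothesis, $\pi$ is injective on $V$. We deduce:

\begin{prop}\label{chartwo}
Suppose that $W$ satisfies \eqref{hyp}. Then:
\begin{enumerate}
\item $U$ is spanned by a single element $u$, and $c\ge N$;
\item if $c=N$, then $W$ dominates the space of tuples $(f_1,\ldots,f_N)$;
\item if $Z=\emptyset$, then $yu^2\ne0$ in $B$ for every nonzero linear form $y$.
\end{enumerate}
\end{prop}

\proof
By \eqref{conormal} we have $N\dim U\le c\le N+2$. Since $N\ge3$, this gives (1). If $c=N$, then $T$ surjects onto $S_{d_1}\oplus\cdots\oplus S_{d_N}$, which gives (2). Finally, if $yu^2$ belongs to $(f_1,\ldots,f_N)$, then $\pi yu^2=0$ in $B'$, so $y=0$. \qed

\section{The kernel bundle}

\subsection{A surface of matrices of constant rank}
Let $\cB$ be the scheme over $\ZZ$ of regular sequences $(f_1,\ldots,f_N)$ in $S$, of degrees $d_1,\ldots,d_N$. The corresponding algebra $B$ has socle degree $b=2m+1-d$. Over a point of $\cB$, the fiber of $\Sigma$ is the cone over
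$$\Sigma_B=\{[\varphi]\in\PP(S_d),\;\;\varphi:B_{m-d}\ra B_m\text{ is not injective}\}.$$
We say that a geometric point $[\varphi]$ of $\Sigma_B$ is {\it ordinary} if the kernel is spanned by one element $u$, and if $yu^2\ne0$ in $B$ for all nonzero $y\in S_1$. By duality, the last condition means that the map
\begin{equation}\label{normal}
S_d\lra B_{b-1}\simeq S_1^\vee,\qquad\psi\mapsto\psi u^2
\end{equation}
is surjective.

The non-ordinary points form a closed subset of $\cB\times\PP(S_d)$. By Proposition \ref{chartwo}, its fiber in characteristic two has codimension at least $N+3$. Now $\cB$ is irreducible, and the dimension of the fibers of a proper morphism is upper semicontinuous. So for a general complex point $B$ of $\cB$, the non-ordinary points have codimension at least $N+3$ in $\PP(S_d)$.

Fix such a $B$, and suppose that $\Sigma_B$ has an irreducible component $\Sigma'$ of codimension at most $N$. Since $N+3>N$, the general point of $\Sigma'$ is ordinary. At any ordinary point, a tangent vector $\psi$ to $\Sigma'$ satisfies $\psi u\in\varphi B_{m-d}$, hence $\psi u^2=0$. So $\Sigma'$ is smooth of codimension exactly $N$ at this point, and its tangent space is given by the kernel of \eqref{normal}.

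A general linear space $\PP^{N+2}\subset\PP(S_d)$ avoids the non-ordinary points. It meets $\Sigma'$ transversally, along a smooth irreducible projective surface $X$. On $X$ the matrix
$$B_{m-d}\otimes\cO_X\lra B_m\otimes\cO_X(1)$$
has constant rank, and its kernel is a line bundle $\cK$ whose dual is globally generated. By \eqref{normal}, the conormal bundle of $X$ in $\PP^{N+2}$ is
\begin{equation}\label{conormalbundle}
\cN^\vee\simeq S_1\otimes\cK^2(-1).
\end{equation}

\subsection{Extending the kernel}
Let $\cI$ be the ideal sheaf of $X$ in $\PP^{N+2}$, and let $X'$ be the scheme defined by $\cI^2$. The next lemma reflects the skew-symmetry of the obstruction to extending a normal bundle to first order, see \cite{AC}. We give a direct proof.

\begin{lemma}\label{extend}
The line bundle $\cK$ extends to a line bundle $\cK'$ on $X'$.
\end{lemma}

\proof
Let $\cM=\cK^2(-1)$. By \eqref{conormalbundle} we can write
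$$\cI/\cI^2=\bigoplus_i\cM\,x_i,\qquad\cI^2/\cI^3=\bigoplus_{i\le j}\cM^2\,x_ix_j.$$
Take the preimage of $\cM x_1$ in the $\cO_{X'}$-module $\cI/\cI^3$, and divide it by the summands $\cM^2x_ix_j$ with $i,j\ge2$. We get an $\cO_{X'}$-module $\cF$ and an exact sequence
$$0\ra\cN^\vee\otimes\cM\ra\cF\ra\cM\ra0.$$
Multiplication by $\cI/\cI^2$ induces the identity of $\cN^\vee\otimes\cM$. So $\cF$ is locally free of rank one on $X'$. This shows that $\cM$ extends, and therefore so does $\cK^2$. We conclude by the exact sequence
$$\Pic X'\ra\Pic X\ra H^2(X,\cN^\vee),$$
whose last term is a complex vector space and has no torsion. \qed

\medskip
The inclusion of $\cK$ in the trivial bundle is a section $u$ of $B_{m-d}\otimes\cK^{-1}$. Since $\cK^{-1}(1)$ is ample on the surface $X$, Kodaira vanishing gives
$$H^1(X,\cN^\vee\otimes\cK^{-1})=S_1\otimes H^1(X,\cK(-1))=0.$$
So $u$ lifts to a section $u'$ of $B_{m-d}\otimes(\cK')^{-1}$ on $X'$.

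Let $\varphi$ now denote the tautological section of $S_d\otimes\cO(1)$. The product $\varphi u'$ vanishes on $X$, so it defines a global section of
$$B_m\otimes\cN^\vee\otimes\cK^{-1}(1)=B_m\otimes S_1\otimes\cK.$$
This section is nonzero. Indeed, since $\varphi u=0$, the derivative of $\varphi(u')^2$ in a normal direction $\psi$ is $\psi u^2\ne0$. Hence $H^0(X,\cK)\ne0$. As $\cK$ is a subbundle of a trivial bundle, it must be constant.

Two general points of $\Sigma'$ lie on a surface $X$ as above. So the kernel is spanned by a fixed vector $u$ at the general point of $\Sigma'$. Then $\Sigma'$ is contained in the linear space $\{\varphi u=0\}\subset\Sigma_B$, and must coincide with it. Since moreover $yu\ne0$ for every nonzero $y\in S_1$, we obtain
$$H_u(d)=H_u(1)=N,\qquad s(u)=m+1.$$

This is impossible. Under (A) we have $N\le d$, so $H_u$ is non-increasing from degree $d$ on. Since $H_u(m)=H_u(1)=N$ and $m\ge d+1$, we get $H_u(d+1)=N$. By Gotzmann's theorem the forms of degree $d$ killing $u$ have a common zero. But they include all multiples of $f_1,\ldots,f_N$ of that degree.

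Under (B) we have $m+1\ge N(d_1-1)/2$, hence
$$m+1-q\ge m+1-N(q-1)\ge Nd_1/4\ge d.$$
So Lemma \ref{large} applies to $u$, with $D=d$. On the other hand $H_u(d)=N\le\binom{d+r}{r}$, and \eqref{growth} gives
$$H_u(q)=H_u(m+1-q)\le\binom{m+1-q+r}{r},$$
in contradiction with that lemma. This proves the following statement.

\begin{prop}\label{codim}
For a general complex point $B$ of $\cB$, the locus $\Sigma_B$ has codimension at least $N+1$ in $\PP(S_d)$.
\end{prop}

\section{Matrices of constant rank from complete intersections}

We can now combine the two previous sections.

\begin{theorem}\label{empty}
Suppose that $d_n\le m-1$, and that {\rm (A)} or {\rm (B)} holds. Then every nonzero linear form is a Lefschetz element of the general complex complete intersection of type $(d_1,\ldots,d_n)$.
\end{theorem}

\proof
Let $\cU$ be the scheme over $\ZZ$ of regular sequences $(F_1,\ldots,F_n)$ of this type in $n$ variables. Let $\cL\subset\cU\times\PP^N$ be the closed set of pairs such that $(A/\ell A)_{m+1}\ne0$. If the theorem fails, some irreducible component $\cL_0$ of $\cL$ dominates $\cU$. It has codimension at most $N$, and by properness it surjects onto $\cU$. Choose a point $\xi\in\cL_0$ over the generic point of $\cU_{\FF_2}$.

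After permuting the variables, we may suppose that $\xi$ lies in the chart where $\ell=x_n-\sum_{l\le N}a_lx_l$. Restriction to the hyperplane $\ell=0$ defines a morphism
$$\tau:\cU\times\BA^N\lra\BA,\qquad f_i=F_i\Big(x_1,\ldots,x_N,\sum a_lx_l\Big).$$
This morphism is smooth, since a change of the variable $x_n$ turns it into a projection. Let $\Sigma_0\subset\Sigma$ be the closure of the image of the part of $\cL_0$ in this chart. It is irreducible, it dominates $\operatorname{Spec}\ZZ$, and its codimension in $\BA$ is at most $N$.

Let $W$ be an irreducible component of $\Sigma_0\otimes\overline\FF_2$ containing a point above $\tau(\xi)$. It has codimension at most $N$ in $\BA\otimes\overline\FF_2$. By Lemma \ref{points} the tuple $\tau(\xi)$ is admissible, and therefore so is the generic point of $W$. By Proposition \ref{chartwo}, $W$ dominates the space of tuples $(f_1,\ldots,f_N)$ in characteristic two.

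Consider the closure of the image of $\Sigma_0$ in the space of these tuples over $\ZZ$. It is irreducible, it contains the whole fiber in characteristic two, and it is not contained in this fiber. So it is the whole space. As a consequence, for a general complex point $B$ of $\cB$, the locus $\Sigma_B$ has codimension at most $N$. This contradicts Proposition \ref{codim}. \qed

\medskip
Together with Proposition \ref{dominant}, this proves Theorems \ref{main1} and \ref{main2}. In terms of matrices and vector bundles, we get:

\begin{coro}
Under the hypotheses of Theorem \ref{empty}, let $A$ be general. Then:
\begin{enumerate}
\item for $0\le j<e$, multiplication embeds $A_1$ in $\operatorname{Hom}(A_j,A_{j+1})$ as a space of matrices of constant rank $\min(h_j,h_{j+1})$;
\item the sheaf $\cE_A$ in \eqref{steiner} is a Steiner bundle of rank $h_m-h_{m-1}$;
\item for every $\ell\ne0$, the Hilbert function of $A/\ell A$ in degree $j$ is $\max(h_j-h_{j-1},0)$.
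\end{enumerate}
\end{coro}

\begin{example}
Five general forms of degree seven in five variables satisfy (A). Here $m=15$, $h_{14}=1420$ and $h_{15}=1451$. We get a five-dimensional space of $1451\times1420$ matrices of constant rank $1420$, whose cokernel is a Steiner bundle of rank $31$ on $\PP^4$.
\end{example}

\begin{example}
The condition $d_n\le m-1$ alone does not make $\cL_A$ empty. For the type $(2,4,4,4)$ we have $m=5$, $h_4=22$ and $h_5=24$, so the matrix in \eqref{steiner} must drop rank somewhere on $\PP^3$. This agrees with \eqref{conj}, and shows that Theorem \ref{empty} needs some restriction on the small degrees.
\end{example}

\end{document}
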